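\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Op}{O_{\rm p}}
\newcommand{\op}{o_{\rm p}}
\newcommand{\Zc}{\mathring{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\title{Efficient Edge Differentially Private Estimation in the $\beta$-model via Jittering: A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much privacy can be imposed on a network before efficient inference becomes impossible? We study this question for the $\beta$-model on $p$ nodes, released by jittering at privacy level $\pi$. For bounded parameters, Chang, Hu, Kolaczyk, Yao and Yi (2024) proved that a moment estimator is asymptotically normal when $\pi\gg p^{-1/3}\log^{1/6}p$, with a phase transition at $\pi\asymp p^{-1/4}$. We construct an estimator that is asymptotically normal and attains the Cram\'er--Rao bound whenever $\pi\gg p^{-1/2}$. It has no phase transition, and outside this range consistent estimation is impossible. More generally, we assume only that the parameters are bounded above, which allows arbitrarily sparse and heterogeneous networks. We give an explicit condition on the Fisher informations that is necessary and sufficient for efficient estimation. We also obtain asymptotically exact confidence sets for all $p$ parameters at once. For bounded parameters these require $\pi\gg(\log p/p)^{1/2}$, the threshold for uniform consistency. A counterexample shows that the upper bound on the parameters cannot be deleted.
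\end{abstract}

\section{Introduction.}

Network data record relations between people or institutions, and those relations are often confidential. Edge differential privacy (Dwork et al., 2006; Nissim, Raskhodnikova and Smith, 2007) limits what a release can reveal about any one of them. This paper concerns the inference that remains possible after such a release, in the $\beta$-model of Chatterjee, Diaconis and Sly (2011).

One option is to release noisy degrees. Karwa and Slavkovi\'c (2016) proved consistency and asymptotic normality in that setting. Mandal and Nandy (2026) studied its minimax rates for bounded parameters.

Another option, called jittering, is to randomize every entry of the adjacency matrix and release the whole matrix (Karwa, Krivitsky and Slavkovi\'c, 2017). The closest earlier work is Chang et al.\ (2024), who estimate each parameter from debiased triangle counts. They assume that all $p$ parameters are bounded. Their Theorem 1 gives asymptotic normality at privacy levels $\pi\gg p^{-1/3}\log^{1/6}p$, with variance of order $(\pi^2p)^{-1}+(\pi^6p^2)^{-1}$. Their Theorem 3 gives simultaneous inference for $\pi\gg p^{-1/3}\log^{1/2}p$. Since then, Sun, Yan and Jiang (2025) have proved consistency and asymptotic normality of a degree-based moment estimator for jittered directed networks. Feng et al.\ (2026) have analyzed the triangle estimator in sparse heterogeneous networks without privacy noise. To our knowledge, it has not been determined when the information bound can be attained from a jittered network.

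We settle this question for parameters that are bounded above. The results are as follows.
\begin{itemize}
\item We construct an estimator of $\theta_\ell$ with asymptotic variance $1/I_\ell$, where $I_\ell$ is the Fisher information when all other parameters are known. It requires only $I_\ell\to\infty$ and $\kappa\to0$, for the index $\kappa$ in \eqref{eq:kappa}. For bounded parameters this means $\pi\gg p^{-1/2}$, with no logarithmic factor.
\item We prove that both requirements are necessary, if the estimator must tolerate relabelling of the other nodes and bounded changes of the parameters.
\item We give simultaneous confidence sets with asymptotically exact coverage whenever the average information is of larger order than $\log p$. No bootstrap is needed. Otherwise no estimator is uniformly consistent.
\item We show that without the upper bound, consistency can be impossible even though every Cram\'er--Rao variance tends to zero.
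\end{itemize}

Several ingredients are borrowed. Sample splitting for an efficient score goes back to Bickel (1982) and Schick (1986), and Koltchinskii, L\"offler and Nickl (2020) use splitting for principal components. Estimating two nuisance quantities on separate samples is advocated by Newey and Robins (2018). Our pilot estimators use complexity penalization (Barron, Birg\'e and Massart, 1999) and singular value thresholding (Chatterjee, 2015; Xu, 2018). The necessity proof is inspired by Klaassen's (1987) principle that an efficient estimator must implicitly estimate its influence function. The main new steps are the calibration bound in Lemma \ref{lem:cal} and the block argument in Section \ref{sec:pf2}.

Section \ref{sec:dp} recalls the release mechanism. Section \ref{sec:main} presents the estimator and the characterization of efficiency. Section \ref{sec:sim} treats simultaneous inference, and Section \ref{sec:sparse} treats sparse networks and unbounded parameters. All proofs are in the supplement that follows.

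\emph{Notation.} Let $[p]=\{1,\ldots,p\}$. For a vector, $|\cdot|_k$ is the $L_k$-norm, $|\cdot|=|\cdot|_2$, and $|\cdot|_0$ counts nonzero entries. For a matrix, $\|\cdot\|$ and $|\cdot|_F$ are the operator and Frobenius norms. We write $a\lesssim b$ for $a=O(b)$, $a\ll b$ for $a=o(b)$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Limits are taken as $p\to\infty$, possibly along a subsequence, and all model parameters may vary with $p$.

\section{Edge differential privacy via jittering.}\label{sec:dp}

A release is $\pi$-edge differentially private if changing one edge of the original network changes the probability of any output by a factor of at most $e^\pi$. Let $(X_{i,j})$ be the adjacency matrix of a simple undirected network on $[p]$. Jittering releases a symmetric matrix $(Z_{i,j})$, generated independently over $i<j$ with
\[
\Pp(Z_{i,j}=1\mid X_{i,j}=0)=\alpha,\qquad \Pp(Z_{i,j}=0\mid X_{i,j}=1)=\beta .
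\]
Here $\alpha,\beta\in[0,1/2]$ are known and $\gamma=1-\alpha-\beta>0$. The privacy level is $\pi=\log\{1+\gamma/\min(\alpha,\beta)\}$; see Remark 1 of Chang et al.\ (2024). If $\pi$ is bounded, then $\alpha$ and $\beta$ are bounded away from zero and $\pi\asymp\gamma$.

\section{Efficient private inference for the $\beta$-model.}\label{sec:main}

\subsection{The $\beta$-model and its information.}

For $\bt\in\mathbb{R}^p$ put $x_i=e^{\theta_i}$. Define
\begin{gather*}
f(u)=\frac{u}{1+u},\qquad q=\alpha+\gamma f,\qquad v=q(1-q),\\
w(u)=\frac{f'(u)}{v(u)}=\frac1{\{\alpha+(1-\beta)u\}(1-\alpha+\beta u)} .
\end{gather*}
In the $\beta$-model the $X_{i,j}$, $i<j$, are independent Bernoulli variables with means $f(x_ix_j)$. The $Z_{i,j}$ are therefore independent with means $q(x_ix_j)$. Write $\Zc_{i,j}=Z_{i,j}-q(x_ix_j)$. The Fisher information and the standardized score for $\theta_\ell$ are
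\[
I_\ell=\gamma^2x_\ell^2\sigma_\ell^2,\qquad
\Delta_\ell=\frac1{\sigma_\ell}\sum_{j\ne\ell}x_jw(x_\ell x_j)\Zc_{\ell,j},
\qquad\text{where }\ \sigma_\ell^2=\sum_{j\ne\ell}x_j^2(wf')(x_\ell x_j).
\]
Let $I_{(1)}\ge\cdots\ge I_{(p)}$ be the ordered informations and $\bar I$ their average. Set
\begin{equation}\label{eq:kappa}
\kappa=\frac{\sum_{j=1}^p\min\{I_{(j)},\log(ep/j)\}}{\sum_{j=1}^pI_{(j)}} .
\end{equation}
Informally, $\kappa$ is small when most of the information is carried by nodes that are strong enough to be located. Since $\sum_j\log(ep/j)\le2p$, we always have $\kappa\le2/\bar I$.

\begin{condition}\label{cond}
There are constants $C_1>0$ and $B\ge1$ such that $\alpha\ge C_1$ and $\max_j\theta_j\le\log B$.
\end{condition}

No lower bound is placed on any $\theta_j$.

\subsection{A new score-based estimator.}\label{sec:est}

The other parameters enter the score for $\theta_\ell$ twice: in the weights and in the centering. We use a different estimate for each role. Given a set of nodes $V$, split it into $A_1$ and $A_2$ by independent fair coins. Steps 1 and 2 use only edges within $V$.

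\medskip\noindent\emph{Step 1: pilot.} From the block $A_1\times A_2$, estimate the matrix $(x_ix_j)$ by a nonnegative matrix $\widehat M$, in one of two ways.
\begin{itemize}
\item[(P)] \emph{Penalized version.} For $n\in\{0,1,2,\ldots\}^V$ with $k=|n|_0$, let $L(n)=k\log(ep/k)+|n|_1$, with $L(0)=0$. Among the vectors $z=n/h$ with $h\in[p]$ and $|z|_\infty\le B$, let $\hat z$ minimize
\[
\sum_{i\in A_1,\,j\in A_2}\{Z_{i,j}-q(z_iz_j)\}^2+2L(n).
\]
Put $\widehat M=(\hat z_i\hat z_j)$.
\item[(S)] \emph{Spectral version.} In the matrix $((Z_{i,j}-\alpha)/\gamma)$, keep the singular components with singular value above $6\sqrt p/\gamma$. Clip the entries to $[0,f(B^2)]$ and apply $f^{-1}$ entrywise to obtain $\widehat M$.
\end{itemize}
Let $\varsigma$ be the largest singular value of $\widehat M$, with nonnegative unit singular vectors $u_1,u_2$. Define $\tilde x_{A_a}=\min(\sqrt\varsigma\,u_a,B)$ coordinatewise for $a=1,2$.

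\medskip\noindent\emph{Step 2: calibration.} For each half $A\in\{A_1,A_2\}$, let $S=\{i\in A:\tilde x_i>0\}$ and $b=\tilde x_S$. We match weighted degrees within $S$. For $i\in S$ put
\[
D_i=\sum_{j\in S\setminus\{i\}}b_j\frac{Z_{i,j}-\alpha}{\gamma},\qquad
G_i(z)=\sum_{j\in S\setminus\{i\}}b_jf(z_iz_j).
\]
With $c_B=(1+4B^2)^{-2}$, let
\[
K=\big\{z\in[-1/(4B),2B]^S:\ |z-b|\le c_B|b|/32\big\}.
\]
If $|b|\ge2B$, let $\check x_S$ be the point of $K$ satisfying
\begin{equation}\label{eq:vi}
\langle G(\check x_S)-D,\ z-\check x_S\rangle\ge0\quad\text{for all }z\in K .
\end{equation}
Section \ref{sec:pfcal} shows that this point exists, is unique, and is the fixed point of a contraction. If $|b|<2B$, put $\check x_S=b$. Put $\check x_j=0$ on $A\setminus S$. Negative values are allowed because truncation at zero would bias the estimates of very small $x_j$.

\medskip\noindent\emph{Step 3: score equation.} To estimate $\theta_\ell$, apply Steps 1 and 2 to $V=\cR_\ell=[p]\setminus\{\ell\}$. For $t\in[0,2B]$ define
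\begin{equation}\label{eq:U}
U_\ell(t)=\sum_{j\in\cR_\ell}\tilde x_jw(t\tilde x_j)\{Z_{\ell,j}-q(t\check x_j)\},\qquad
W_\ell(t)=\sum_{j\in\cR_\ell}\tilde x_j^2w^2(t\tilde x_j)v(t\check x_j).
\end{equation}
Let $\hat x_\ell$ be any root of $U_\ell$ in $(0,2B)$, or $1$ if there is none. Put $\hat\theta_\ell=\log\hat x_\ell$ and $\hat I_\ell=\gamma^2\hat x_\ell^2W_\ell(\hat x_\ell)$.

\subsection{Asymptotic properties.}

\subsubsection{Asymptotic normality.}

\begin{theorem}\label{th:1}
Let Condition \ref{cond} hold. Suppose that $\kappa\to0$ and pilot {\rm(P)} is used, or that $\bar I\to\infty$ and pilot {\rm(S)} is used. If $I_\ell\to\infty$, then
\begin{equation}\label{eq:lin}
I_\ell^{1/2}(\hat\theta_\ell-\theta_\ell)=\Delta_\ell+\op(1)\qquad\text{and}\qquad\hat I_\ell/I_\ell=1+\op(1).
\end{equation}
For fixed $d$ and distinct nodes $\ell_1,\ldots,\ell_d$ whose informations diverge,
\[
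{\rm diag}(I_{\ell_1}^{1/2},\ldots,I_{\ell_d}^{1/2})
(\hat\theta_{\ell_1}-\theta_{\ell_1},\ldots,\hat\theta_{\ell_d}-\theta_{\ell_d})^\top\to\cN(\mathbf0,\mathbf I_d)
\]
in distribution. In particular, if $|\bt|_\infty$ is bounded, these conclusions hold for all nodes and either pilot whenever $\gamma\gg p^{-1/2}$.
\end{theorem}

\begin{remark}
(a) For bounded $\bt$ we have $I_\ell\asymp\gamma^2p$. The variance in Theorem 1 of Chang et al.\ (2024), divided by $1/I_\ell$, is of order $1+(\gamma^4p)^{-1}$. Thus the phase transition at $p^{-1/4}$ and the barrier near $p^{-1/3}$ belong to the triangle estimator and not to the jittered data.

(b) The requirement $\bar I\to\infty$ is equivalent to $\gamma\sum_je^{2\theta_j}\gg\sqrt p$. With pilot (S) the procedure runs in polynomial time, since it uses singular value decompositions, a contraction and a bisection. Pilot (P) uses exhaustive search.

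(c) Any valid constant $B$ gives the same limit. For bounded $\bt$, no such constant needs to be known. Indeed, Theorem \ref{th:1} holds along arbitrary sequences. So there are numbers $n_B\uparrow\infty$, $B=3,4,\ldots$, with the following property. If $\alpha\ge1/B$, $|\bt|_\infty\le\log B$ and $\gamma^2p\ge n_B$, then both remainders in \eqref{eq:lin} are at most $1/B$ in absolute value with probability at least $1-1/B$. It suffices to use the largest $B$ with $n_B\le\gamma^2p$.
\end{remark}

\subsubsection{Necessity.}

An impossibility statement needs a class of parameters. Fix the sequences $(\alpha,\beta)$ and $\bt$, and take node $1$ as the target. Let $\cU(\bt)$ consist of all sequences $\bt'$ that satisfy Condition \ref{cond} with the same $B$, and for which
\[
\sup_p\max_{j\in[p]}|\theta'_j-\theta_{\tau_p(j)}|<\infty
\]
for some permutations $\tau_p$ fixing $1$. The statistician thus knows the orders of magnitude of the $x_j$, but not which of the other nodes has which.

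\begin{theorem}\label{th:2}
Under Condition \ref{cond}, the following are equivalent.

{\rm(a)} $I_1(\bt)\to\infty$ and $\kappa(\bt)\to0$.

{\rm(b)} There is a possibly randomized estimator $\bar\theta_1$ such that, along every $\bt'\in\cU(\bt)$, we have $\bar\theta_1-\theta_1'=\op(1)$ and $I_1(\bt')^{1/2}(\bar\theta_1-\theta_1')\to\cN(0,1)$ in distribution.

\noindent Moreover, consistency alone along every $\bt'\in\cU(\bt)$ implies $I_1(\bt)\to\infty$.
\end{theorem}

\begin{remark}
(a) For bounded $\bt$, there is a dichotomy. If $\gamma^2p\to\infty$, the Cram\'er--Rao bound is attained. Otherwise no estimator is consistent on $\cU(\bt)$.

(b) In general $I_1\to\infty$ is not enough. Suppose that $k\ge2$ nodes, including node $1$, have $\theta_j=0$, and that the rest have $\theta_j=-\log p$. Then $I_1\asymp\gamma^2k$, whereas efficient estimation is possible exactly when $\gamma^2k\gg\log(ep/k)$. This scale is familiar from planted submatrix problems (Butucea and Ingster, 2013).

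(c) The class $\cU(\bt)$ allows arbitrary bounded shifts. The theorem therefore identifies orders of magnitude, and makes no claim about constants at the boundary.
\end{remark}

\section{Simultaneous inference.}\label{sec:sim}

Fix an integer $m\ge2$, and assign the nodes independently and uniformly to groups $V_1,\ldots,V_m$. Apply Steps 1 and 2 within each group, using pilot (S). For $\ell\in V_a$, define $U_\ell$ and $W_\ell$ by \eqref{eq:U} with $\cR_\ell=[p]\setminus V_a$. Put $T_\ell=U_\ell/W_\ell^{1/2}$, with $T_\ell=0$ where $W_\ell\le0$. For fixed $\eta\in(0,1)$ let
\[
\mathcal C_\ell=\{\vartheta\le\log B:|T_\ell(e^\vartheta)|\le z_p\},\qquad
z_p=\Phi^{-1}\bigg\{\frac{1+(1-\eta)^{1/p}}2\bigg\},
\]
where $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{th:3}
Let Condition \ref{cond} hold.

{\rm(a)} If $\bar I\gg\log p$, then, with $\boldsymbol\xi\sim\cN(\mathbf0,\mathbf I_p)$ and $\mathcal A$ ranging over all rectangles in $\mathbb R^p$,
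\[
\sup_{\mathcal A}\big|\Pp\{(T_1(x_1),\ldots,T_p(x_p))\in\mathcal A\}-\Pp(\boldsymbol\xi\in\mathcal A)\big|\to0 .
\]
Hence $\Pp(\theta_\ell\in\mathcal C_\ell\text{ for all }\ell\in[p])\to1-\eta$.

{\rm(b)} If in addition $\mathcal J\subset[p]$ satisfies $\min_{\ell\in\mathcal J}I_\ell\gg\log p$, then
\[
\max_{\ell\in\mathcal J}I_\ell^{1/2}\,{\rm diam}(\mathcal C_\ell)\le\{2+\op(1)\}\,z_p\sqrt{m/(m-1)} .
\]

{\rm(c)} If some estimator $\bar{\bt}$ satisfies $|\bar{\bt}-\bt'|_\infty=\op(1)$ along every $\bt'\in\cU(\bt)$, then $\bar I\gg\log p$.
\end{theorem}

For bounded $\bt$, the requirement is $\gamma\gg(\log p/p)^{1/2}$, compared with $\gamma\gg p^{-1/3}\log^{1/2}p$ in Chang et al.\ (2024). Their approximation is for standardized estimators, whereas ours is for score statistics, which we invert. For large $m$, the bound in (b) is arbitrarily close to the width $2z_pI_\ell^{-1/2}$ given by independent efficient normal estimators.

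\section{Sparse networks and unbounded parameters.}\label{sec:sparse}

Sparse networks need no separate theory. Suppose that $-(\omega/2)\log p-C\le\theta_j\le C$ for all $j$, where $0\le\omega<1/2$. Then $\min_\ell I_\ell\gtrsim\gamma^2p^{1-2\omega}$. Theorem \ref{th:1} applies to all nodes if $\gamma\gg p^{\omega-1/2}$, and Theorem \ref{th:3}(a,b) does so if $\gamma\gg p^{\omega-1/2}\log^{1/2}p$. Taking all $\theta_j$ at the lower end shows that neither range can be enlarged. For comparison, Section 6 of Chang et al.\ (2024) proves convergence rates in a structured sparse model, under a condition that includes $\gamma\gg p^{(2\omega-1)/3}\log^{1/6}p$, and leaves inference open. Their model also allows some parameters to tend to $+\infty$, which Condition \ref{cond} excludes.

One might hope that Theorem \ref{th:1} holds with no restriction on $\bt$, at least if the full information matrix $\mathbf J$ has a small inverse. This is false.

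\begin{proposition}\label{prop}
Let $\alpha=\beta=1/4$. There is a sequence $\bt$ with $\max_\ell(\mathbf J^{-1})_{\ell,\ell}\lesssim1/\log p$, and hence with $\min_\ell I_\ell\to\infty$ and $\kappa\to0$, that has the following property. No estimator of $\theta_1$ is consistent uniformly over the vectors obtained from $\bt$ by permuting nodes $2,\ldots,p$ and by optionally subtracting $1$ from $\theta_1$.
\end{proposition}

We do not know whether $\max_\ell(\mathbf J^{-1})_{\ell,\ell}\ll1/\log p$ suffices for efficient estimation from jittered data when $\bt$ is unrestricted.

\appendix
\bigskip
\begin{center}\Large\bf Supplement: Proofs\end{center}

Condition \ref{cond} is assumed except in Section \ref{sec:pfprop}. Constants do not depend on $p$, and ``w.h.p.'' means with probability tending to one. Put
\[
r=|x|,\qquad s=\frac1{\gamma r},\qquad\Lambda=\gamma^2r^4=\frac{r^2}{s^2}.
\]

\section{Proof of Theorem \ref{th:1}.}\label{sec:pf1}

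On $[0,4B^2]$, the functions $f'$, $v$ and $w$ lie between two positive constants, and $w$ has bounded derivatives of each fixed order. The derivatives of $f$ are bounded on $[-1/2,4B^2]$.

Since $\kappa\ge1/\max(1,I_{(1)})$, either hypothesis of the theorem implies $I_{(1)}\to\infty$. Also $I_{(1)}\lesssim\gamma^2r^2$. So whenever $I_{(1)}\to\infty$, we have, uniformly in $\ell$,
\begin{equation}\label{eq:orders}
s\to0,\qquad r\to\infty,\qquad\sigma_\ell\asymp r,\qquad I_\ell\asymp x_\ell^2/s^2,\qquad p\bar I\asymp\Lambda .
\end{equation}
Let $\lambda_1\ge\cdots\ge\lambda_p$ be the ordered values of $x_j^2/s^2$. Their sum is $\Lambda$, and under \eqref{eq:orders},
\begin{equation}\label{eq:kap2}
\kappa\asymp\Lambda^{-1}\sum_j\min\{\lambda_j,\log(ep/j)\}.
\end{equation}

We need three lemmas, which are proved in Section \ref{sec:lemmas}. In the last two, $V$ is either $[p]\setminus\{\ell\}$ or one of the random groups of Section \ref{sec:sim}.

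\begin{lemma}\label{lem:sup}
Let $Y_k$ be independent centered variables with $|Y_k|\le1$. Let $c(t)$, $t\in[0,2B]$, be a deterministic continuously differentiable vector with $|c(t)|,|c'(t)|\le a$. Then $\sup_t|\sum_kc_k(t)Y_k|$ has sub-Gaussian norm $O(a)$. In particular it is $\Op(a)$, and the maximum of $p$ such suprema is $\Op(a\log^{1/2}p)$.
\end{lemma}

\begin{lemma}\label{lem:pilot}
Suppose that $\kappa\to0$ and {\rm(P)} is used, or that $\bar I\to\infty$ and {\rm(S)} is used. Then $|\tilde x_V-x_V|=\op(r)$ and $|\tilde x_V|_0=\op(\Lambda)$. Also $|\tilde x_{A_1}|\asymp|\tilde x_{A_2}|\asymp r$ w.h.p.
\end{lemma}

\begin{lemma}\label{lem:cal}
In the setting of Lemma \ref{lem:pilot}, put $\varepsilon=r^{-1}+(|\tilde x_V|_0/\Lambda)^{1/2}$, so that $\varepsilon=\op(1)$. Let $g$ be a function on $[0,2B]\times[0,B]\times[-1/(4B),2B]$ whose partial derivatives up to order two are continuous and bounded uniformly in $p$. Then
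\[
\sup_{t\in[0,2B]}\Big|\sum_{j\in V}\tilde x_j\{g(t,\tilde x_j,\check x_j)-g(t,\tilde x_j,x_j)\}\Big|=\Op(\varepsilon r/\gamma).
\]
\end{lemma}

\subsection{Expansion of the estimating function.}\label{sec:exp}

This subsection applies to one node with $\cR_\ell=[p]\setminus\{\ell\}$. It also applies uniformly in $\ell$ to the sets $\cR_\ell$ of Section \ref{sec:sim}, because only $m$ sets $V$ occur there. In that case $\varepsilon$ denotes the maximum over the groups.

Let $\mathcal F$ be generated by the random splits and by the edges used in Steps 1 and 2. The variables $Z_{\ell,j}$, $j\in\cR_\ell$, are independent of $\mathcal F$. The identity
\begin{equation}\label{eq:fid}
f(a)-f(b)=\frac{a-b}{(1+a)(1+b)}
\end{equation}
gives
\begin{equation}\label{eq:dec}
U_\ell(t)=N_\ell(t)-\gamma(t-x_\ell)Q_\ell(t)-R_\ell(t),
\end{equation}
where, with sums over $j\in\cR_\ell$,
\begin{gather*}
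N_\ell(t)=\sum_j\tilde x_jw(t\tilde x_j)\Zc_{\ell,j},\qquad
Q_\ell(t)=\sum_j\frac{\tilde x_jw(t\tilde x_j)\,x_j}{(1+tx_j)(1+x_\ell x_j)},\\
R_\ell(t)=\gamma\sum_j\tilde x_jw(t\tilde x_j)\{f(t\check x_j)-f(tx_j)\}.
\end{gather*}
Let $W_\ell^\circ$ be $W_\ell$ with $x_j$ in place of $\check x_j$. Then $W^\circ_\ell(x_\ell)={\rm Var}\{N_\ell(x_\ell)\mid\mathcal F\}$.

Apply Lemma \ref{lem:cal} to $g(t,y,z)=w(ty)f(tz)$ and to $g(t,y,z)=yw^2(ty)\{v(tz)-v(0)\}/\gamma$. The second choice is allowed because $\{v-v(0)\}/\gamma=(1-2\alpha)f-\gamma f^2$. We obtain
\begin{equation}\label{eq:bias}
\sup_t|R_\ell(t)|+\sup_t|W_\ell(t)-W^\circ_\ell(t)|=\Op(\varepsilon r).
\end{equation}

Let $\bar\sigma_\ell^2=\sum_{j\in\cR_\ell}x_j^2(wf')(x_\ell x_j)$. This equals $\sigma_\ell^2$ when $\cR_\ell=[p]\setminus\{\ell\}$. In the grouped case, Lemma \ref{lem:sup} applied to the centered membership indicators, with $c_j(t)=x_j^2(wf')(tx_j)$, gives
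\begin{equation}\label{eq:share}
\max_\ell|\bar\sigma_\ell^2-(1-1/m)\sigma_\ell^2|=\Op(r).
\end{equation}
By Lemma \ref{lem:pilot} and the Cauchy--Schwarz inequality, replacing $\tilde x_j$ by $x_j$ changes $Q_\ell$ and $W^\circ_\ell$ by $\op(r^2)$, uniformly in $t$. Recall that $w^2v=wf'$. Hence, for each $F\in\{Q_\ell,W_\ell,W_\ell^\circ\}$ and uniformly in $t$,
\begin{equation}\label{eq:slope}
F(t)\asymp r^2\ \text{ w.h.p.},\qquad F(t)=\bar\sigma_\ell^2+O(r^2|t-x_\ell|)+\op(r^2).
\end{equation}

\subsection{Completion of the proof.}

Conditionally on $\mathcal F$, Lemma \ref{lem:sup} gives $\sup_t|N_\ell(t)|+\sup_t|N_\ell'(t)|=\Op(r)$. Moreover $\gamma x_\ell r^2\asymp rI_\ell^{1/2}\gg r$ and $2B-x_\ell\ge x_\ell$. By \eqref{eq:dec}, \eqref{eq:bias} and \eqref{eq:slope}, $U_\ell(0)>0>U_\ell(2B)$ w.h.p. Thus a root exists, and every root satisfies $|\hat x_\ell-x_\ell|=\Op(s)=\op(x_\ell)$. Substituting this back into \eqref{eq:dec} yields
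\[
\gamma\sigma_\ell^2(\hat x_\ell-x_\ell)=N_\ell(x_\ell)+\op(r).
\]
The difference $N_\ell(x_\ell)-\sigma_\ell\Delta_\ell$ is conditionally centered, with conditional variance $O(|\tilde x_V-x_V|^2)=\op(r^2)$. So $\gamma\sigma_\ell(\hat x_\ell-x_\ell)=\Delta_\ell+\op(1)$. Since $\hat x_\ell/x_\ell\to1$ in probability, this proves the first part of \eqref{eq:lin}. The second part follows from \eqref{eq:slope}.

Each $\Delta_\ell$ has variance one and summands of size $O(1/r)$. Two distinct scores share one edge, so their covariance is $O(r^{-2})$. The Lindeberg theorem gives the joint limit. For bounded $\bt$, all $I_\ell$ are of order $\gamma^2p$, which gives the last assertion. \hfill$\Box$

\section{Proof of Theorem \ref{th:2}.}\label{sec:pf2}

If $\bt'\in\cU(\bt)$, then $I_j(\bt')\asymp I_{\tau_p(j)}(\bt)$ uniformly in $j$. So (a) implies (b), by Theorem \ref{th:1}.

For the converse, we bound the Kullback--Leibler divergence of each edge by its $\chi^2$-divergence. This gives
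\begin{equation}\label{eq:kl}
{\rm KL}(\Pp_{\bt},\Pp_{\bt'})\lesssim\gamma^2\sum_{i<j}(x_ix_j-x_i'x_j')^2 .
\end{equation}
We use two standard testing bounds (Tsybakov, 2009, Chapter 2). The two error probabilities of any test sum to at least $e^{-{\rm KL}}/2$. By Fano's inequality, among $n$ equally likely hypotheses with pairwise divergences at most $k$, the probability of a correct choice is at most $(k+\log2)/\log n$.

Subtracting $1$ from $\theta_1$ gives divergence $O(I_1)$. Hence consistency forces $I_1\to\infty$, and \eqref{eq:orders} and \eqref{eq:kap2} hold. It remains to deduce $\kappa\to0$ from (b).

\subsection{An efficient estimator reproduces the score.}

This step is the classical argument of H\'ajek; see van der Vaart (1998, Chapter 8). Fix a sequence in $\cU(\bt)$, and in this subsection evaluate all quantities at that sequence. Let $T=I_1^{1/2}(\bar\theta_1-\theta_1)$.

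For fixed $h\ge0$, subtract $hI_1^{-1/2}$ from $\theta_1$. The new sequence is still in $\cU(\bt)$, and its information is $\{1+o(1)\}I_1$. So $T\to\cN(-h,1)$ under it. The mean of $Z_{1,j}$ changes by
\[
\delta_j=-\{1+o(1)\}hx_jf'(x_1x_j)/\sigma_1,
\]
uniformly in $j$. We have $\max_j|\delta_j|\to0$ and $\sum_j\delta_j^2/v(x_1x_j)\to h^2$. The log-likelihood ratio is therefore
\[
\sum_{j\ne1}\log\{1+\delta_j\Zc_{1,j}/v(x_1x_j)\}=-h\Delta_1-h^2/2+\op(1).
\]

Let $(T_*,\Delta_*)$ be any subsequential weak limit of $(T,\Delta_1)$ under the unshifted sequence. Both marginals are standard normal. Le Cam's third lemma gives $\E(T_*e^{-h\Delta_*-h^2/2})=-h$ for all $h\ge0$. Differentiating at $0$ gives $\E(T_*\Delta_*)=1$, so $T_*=\Delta_*$. Thus
\begin{equation}\label{eq:hajek}
T-\Delta_1=\op(1)\quad\text{along every sequence in }\cU(\bt).
\end{equation}

\subsection{Blocks that hide their largest member.}

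Suppose that $\kappa$ is bounded away from zero along a subsequence, and work along it. We claim that there are disjoint blocks $\mathcal D_a\subset\{2,\ldots,p\}$, with sizes $n_a\ge4$ and largest values $y_a=\max_{j\in\mathcal D_a}x_j$, such that
\begin{equation}\label{eq:blocks}
y_a^2/s^2\lesssim\log n_a\quad\text{for all }a,\qquad\sum_ay_a^2\gtrsim r^2 .
\end{equation}

By \eqref{eq:kap2}, $\sum_j\min\{\lambda_j,\log(ep/j)\}\ge c_0\Lambda$ for some $c_0>0$. Call the node of rank $j$ weak if $\lambda_j\le(2/c_0)\log(ep/j)$. The other nodes contribute at most $c_0\Lambda/2$ to this sum. So the $\lambda_j$ of the weak nodes sum to at least $c_0\Lambda/2$.

Suppose first that weak nodes of rank $j\le p/16$ carry at least half of this mass. Complete each of them to a block of size $\lfloor\sqrt{p/j}\rfloor\ge4$, using nodes of rank above $p/16$. There are enough such nodes, because $\sum_{j\le p/16}\sqrt{p/j}\le p/2$. These blocks satisfy \eqref{eq:blocks}.

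Otherwise, the nodes with $\lambda_j\le(2/c_0)\log(16e)$ carry mass at least $c_0\Lambda/4$. Partition them into blocks of four, discarding at most three nodes. In either case, discard any block containing node $1$. The discarded terms in $\sum_a y_a^2$ are $O(1)=o(r^2)$, so the claim follows.

Now multiply every $x_j$ by a small constant $\rho>0$. In each block choose a member with the largest value as its leader, and divide the values of the other members by $4$. A configuration $\tau=(\tau_a)$, with $\tau_a\in\mathcal D_a$, is obtained by exchanging the values at the leader and at $\tau_a$ in every block. Every sequence of configurations belongs to $\cU(\bt)$, if we use $\bt$ itself off the subsequence. The quantities $\theta_1$, $I_1$ and $\sigma_1$ do not depend on $\tau$, and so neither does the statistic $T$. Write $\Delta_{1,\tau}=\sum_a\Delta_{\tau,a}+\Delta_0$ for the score under $\tau$, where $\Delta_{\tau,a}$ collects the terms with $j\in\mathcal D_a$.

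Let $\tau\ne\tau'$ differ only in block $a$. Their parameter vectors differ in at most three coordinates. For a small enough fixed $\rho$, three facts hold.
\begin{itemize}
\item[(i)] By \eqref{eq:kl} and \eqref{eq:blocks}, ${\rm KL}(\Pp_\tau,\Pp_{\tau'})\le C\rho^4y_a^2/s^2\le(\log n_a)/4$.
\item[(ii)] The two laws of $Z^{(a)}=(Z_{1,j})_{j\in\mathcal D_a}$ have a likelihood ratio between two positive constants.
\item[(iii)] ${\rm Var}_\tau(\Delta_{\tau,a}-\Delta_{\tau',a})\gtrsim y_a^2/r^2$.
\end{itemize}
For (iii), note that $w(0)/2\le w\le w(0)$ on $[0,\rho^2B^2]$. The coefficient of $Z_{1,\tau_a}$ is thus at least $\rho y_aw(0)/(2\sigma_1)$ in $\Delta_{\tau,a}$, and at most $\rho y_aw(0)/(4\sigma_1)$ in $\Delta_{\tau',a}$.

\subsection{The contradiction.}

Let $T_M$ be $T$ clipped to $[-M,M]$. Applying \eqref{eq:hajek} to worst-case sequences of configurations shows that it holds uniformly in $\tau$. The fourth moments of $\Delta_{1,\tau}$ are bounded. Hence
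\begin{equation}\label{eq:upper}
\limsup_p\max_\tau\E_\tau(T_M-\Delta_{1,\tau})^2\le C/M^2 .
\end{equation}

Let $O$ consist of the edges not incident to node $1$ and the external randomness of the estimator. The vectors $Z^{(a)}$ are independent of each other and of $O$. Put $g_a=\E_\tau(T_M\mid Z^{(a)},O)$. This expectation integrates only over entries of row $1$ outside $\mathcal D_a$. So, as a function of $(Z^{(a)},O)$, it \emph{does not depend on $\tau_a$}. Define
\[
\mathcal L_a(\tau,O)={\rm Var}_\tau(g_a-\Delta_{\tau,a}\mid O).
\]
Centered projections onto independent blocks are orthogonal. Therefore
\begin{equation}\label{eq:proj}
\E_\tau(T_M-\Delta_{1,\tau})^2\ge\sum_a\E_\tau\mathcal L_a(\tau,O).
\end{equation}

Let $\tau\ne\tau'$ differ only in block $a$. By (ii) and the formula ${\rm Var}(Y)=\min_c\E(Y-c)^2$, any function of $Z^{(a)}$ has comparable variances under $\tau$ and $\tau'$. The triangle inequality and (iii) then give
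\[
\mathcal L_a(\tau,O)+\mathcal L_a(\tau',O)\ge2c_1y_a^2/r^2
\]
for every value of $O$, where $c_1>0$ does not depend on $M$.

Consequently, given $O$ and the other coordinates of $\tau$, at most one value of $\tau_a$ has $\mathcal L_a<c_1y_a^2/r^2$. Regard this value as a guess of $\tau_a$, and draw $\tau$ uniformly. By (i) and Fano's inequality, the guess is correct with probability at most $1/4+\log2/\log n_a\le3/4$. The average of \eqref{eq:proj} over $\tau$ is thus at least $c_1\sum_ay_a^2/(4r^2)\gtrsim1$. For large $M$ this contradicts \eqref{eq:upper}. \hfill$\Box$

\section{Proof of Theorem \ref{th:3}.}

We use three published bounds. Distances between laws are suprema over rectangles, and one-sided versions of the bounds are applied to the vector $(Y,-Y)$.
\begin{itemize}
\item[(G1)] Consider a sum of $n$ independent centered vectors in $\mathbb R^p$ with entries bounded by $\delta$, such that each coordinate of the sum has variance one. It is within $C\{\delta^2\log^7(pn)\}^{1/6}$ of the Gaussian vector with the same covariance (Chernozhukov, Chetverikov and Kato, 2017, Proposition 2.1).
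\item[(G2)] Two centered Gaussian vectors with unit variances, whose covariances differ entrywise by at most $\delta$, are within $C\delta^{1/2}\log p$ (Chernozhukov et al., 2022, Proposition 2.1).
\item[(G3)] Moving the faces of a rectangle by at most $\delta$ changes its $\cN(\mathbf0,\mathbf I_p)$-probability by at most $C\delta\log^{1/2}p$. This is Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1).
\end{itemize}

\emph{Part} (a). By \eqref{eq:orders}, $r^4\ge\Lambda\gg p\log p$. So $\varepsilon\le r^{-1}+(p/\Lambda)^{1/2}=o(\log^{-1/2}p)$. Conditionally on $\mathcal F$, Lemma \ref{lem:sup} gives
\begin{equation}\label{eq:maxN}
\max_\ell\sup_t\{|N_\ell(t)|+|N'_\ell(t)|\}=\Op(r\log^{1/2}p).
\end{equation}
Put $Y_\ell=N_\ell(x_\ell)/W_\ell^\circ(x_\ell)^{1/2}$. By \eqref{eq:dec}, \eqref{eq:bias}, \eqref{eq:slope} and \eqref{eq:maxN},
\[
\max_\ell|T_\ell(x_\ell)-Y_\ell|=\Op(\varepsilon+\varepsilon r^{-1}\log^{1/2}p)=\op(\log^{-1/2}p).
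\]
Given $\mathcal F$, the vector $Y$ is a sum of independent centered vectors, one for each pair of nodes in different groups. Its coordinates have variance one. W.h.p., the entries of the summands are $O(1/r)$ and the off-diagonal covariances are $O(r^{-2})$. Since $r\gg p^{1/4}$, (G1) and (G2) show that its conditional law is within $\op(1)$ of $\cN(\mathbf0,\mathbf I_p)$. Taking expectations and using (G3) proves (a).

\emph{Part} (b). We have $z_p\asymp\log^{1/2}p$. All bounds below are uniform over $\ell\in\mathcal J$ and $\log t\in\mathcal C_\ell$. From \eqref{eq:dec}, \eqref{eq:bias}, \eqref{eq:slope} and \eqref{eq:maxN}, we get $|t-x_\ell|=\Op(sz_p)=\op(x_\ell)$. Using the same four displays again,
\[
|\gamma\bar\sigma_\ell^2(t-x_\ell)-N_\ell(x_\ell)|\le\{1+\op(1)\}z_p\bar\sigma_\ell .
\]
The admissible $t$ therefore lie in an interval of length $\{2+\op(1)\}z_p/(\gamma\bar\sigma_\ell)$. Taking logarithms multiplies this length by $\{1+\op(1)\}/x_\ell$. Now apply \eqref{eq:share}.

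\emph{Part} (c). Suppose that $\bar I\le C\log p$ along a subsequence. Then at least $p/2$ nodes have $I_j\le2C\log p$. For each such node, form a hypothesis by subtracting a constant $\delta\in(0,1)$ from $\theta_j$. These hypotheses are $\delta$-separated in the $L_\infty$-norm. By \eqref{eq:kl}, their pairwise divergences are $O(\delta^2\log p)$. For small $\delta$, Fano's inequality rules out uniform consistency. \hfill$\Box$

\section{Proof of Proposition \ref{prop}.}\label{sec:pfprop}

Let $k=\lfloor(\log p)/4\rfloor$, $y=(k/p)^{1/4}$ and $h=\sqrt p/y$. Put $x_j=h$ on $H=[k]$, put $x_j=1/h$ on a set $F\subset[p]\setminus H$ of size $k$, and put $x_j=y$ on the remaining set $A$.

\emph{The information is large.} An edge with $x_ix_j=t$ carries information $\gamma^2t^2f'(t)^2/v(t)\asymp\min(t,1/t)^2$. Thus
\[
u^\top\mathbf Ju\gtrsim\frac kp\sum_{i<j\in A}(u_i+u_j)^2+\frac1p\sum_{i\in H,\,j\in A}(u_i+u_j)^2+\sum_{i\in H,\,j\in F}(u_i+u_j)^2 .
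\]
Suppose $u^\top\mathbf Ju\le1$, and write $\bar u_A,\bar u_H,\bar u_F$ for the averages over the three sets. The first sum is at least $(|A|-2)\sum_{j\in A}u_j^2$, so $\sum_{j\in A}u_j^2\lesssim1/k$. Jensen's inequality in the second sum gives $(\bar u_H+\bar u_A)^2\lesssim1/k$. In the third it gives $(u_j+\bar u_H)^2\lesssim1/k$ for $j\in F$, and $(u_i+\bar u_F)^2\lesssim1/k$ for $i\in H$. Together these imply $|u|_\infty^2\lesssim1/k$, that is, $\max_\ell(\mathbf J^{-1})_{\ell,\ell}\lesssim1/k$.

\emph{The set $F$ is undetectable.} Let $x_1$ be either $h$ or $h/e$. Write $\Pp_F$ for the law of the release, and $\Pp_0$ for the law when all nodes outside $H$ have value $y$. The edge means under $\Pp_F$ and $\Pp_0$ differ only on edges meeting $F$. They differ by at most $1/2$ on edges to $H$, and by at most $y^2/2$ on the others. An edge meeting both $F$ and $F'$ either meets $F\cap F'$ or is one of at most $k^2$ further edges. All edge variances are at least $3/16$, so
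\[
\E_0\Big(\frac{d\Pp_F}{d\Pp_0}\frac{d\Pp_{F'}}{d\Pp_0}\Big)
\le\exp\Big[\frac43\big\{(k+py^4)|F\cap F'|+k^2y^4\big\}\Big]\le\{1+o(1)\}\,p^{2|F\cap F'|/3}.
\]
Draw $F$ and $F'$ independently and uniformly. A given set $E$ lies in $F'$ with probability at most $\{k/(p-k)\}^{|E|}$. Expanding over subsets of $F$ gives
\[
\E\, p^{2|F\cap F'|/3}\le\{1+kp^{2/3}/(p-k)\}^k\to1.
\]
Hence the mixture of the $\Pp_F$ is within $o(1)$ of $\Pp_0$ in total variation, for both values of $x_1$.

Finally, the two versions of $\Pp_0$ have divergence $O\{p(hy)^{-2}+kh^{-4}\}=O(1)$. No test separates them consistently, so none separates the two mixtures. A uniformly consistent estimator of $\theta_1$ would provide such a test. \hfill$\Box$

\section{Proofs of Lemmas \ref{lem:sup}--\ref{lem:cal}.}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:sup}.}

The supremum is at most $|\sum_kc_k(0)Y_k|+\int_0^{2B}|\sum_kc_k'(t)Y_k|\,dt$. Each sum has sub-Gaussian norm $O(a)$ by Hoeffding's lemma. Apply the triangle inequality for this norm, and a union bound for the maximum. \hfill$\Box$

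\subsection{Proof of Lemma \ref{lem:pilot}.}

Let $M=x_{A_1}x_{A_2}^\top$. We first show, conditionally on the split, that
\begin{equation}\label{eq:M}
|\widehat M-M|_F=\op(r^2).
\end{equation}

\emph{Pilot} (P). Let $E(z)$ be the matrix with entries $q(z_iz_j)-q(x_ix_j)$ on $A_1\times A_2$. Up to a term that does not depend on $z$, the criterion is
\[
\mathcal Q(n,h)=|E(z)|_F^2-2\langle\Zc,E(z)\rangle+2L(n).
\]
Hoeffding's lemma gives $\E\exp\{2\langle\Zc,E(z)\rangle\}\le\exp\{|E(z)|_F^2/2\}$. Also
\[
\sum_ne^{-L(n)}\le1+\sum_{k=1}^p\binom pk(ep/k)^{-k}(e-1)^{-k}\le3.
\]
By Markov's inequality and a union bound, with probability at least $1-3/p$,
\begin{equation}\label{eq:crit}
\mathcal Q(n,h)\ge|E(z)|_F^2/2+L(n)-2\log p\quad\text{for all candidates}.
\end{equation}

We now exhibit a good candidate. Let $k$ be the largest index with $\lambda_k\ge\log(ep/k)$. It exists for large $p$, by \eqref{eq:kap2}. The terms in \eqref{eq:kap2} are at least $\log(ep/k)$ for $j\le k$, and equal $\lambda_j$ for $j>k$. So
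\[
k\log(ep/k)+\sum_{j>k}\lambda_j=o(\Lambda).
\]
In particular $k=o(\Lambda)$ and $\log p=o(\Lambda)$. Take $h=\lceil1/s\rceil\le B\sqrt p+1\le p$. Put $n_j=\lfloor hx_j\rfloor$ for the nodes of $V$ with rank at most $k$, and $n_j=0$ otherwise. Then
\[
|z-x_V|^2\le s^2\Big(k+\sum_{j>k}\lambda_j\Big)=o(r^2),\qquad L(n)\le k\log(ep/k)+hr\sqrt k=o(\Lambda).
\]
It follows that $|E(z)|_F^2\lesssim\gamma^2r^2|z-x_V|^2=o(\Lambda)$, and so $\mathcal Q(n,h)=\op(\Lambda)$.

By \eqref{eq:crit}, the minimizer satisfies $|E(\hat z)|_F^2+|\hat z|_0=\op(\Lambda)$. Since $|E(\hat z)|_F\gtrsim\gamma|\widehat M-M|_F$, this proves \eqref{eq:M}. The support of $\tilde x_V$ lies in that of $\hat z$, so $|\tilde x_V|_0=\op(\Lambda)$.

\emph{Pilot} (S). Here $|\tilde x_V|_0\le p=o(\Lambda)$. Let $P=(f(x_ix_j))$, $Y=P+\Zc/\gamma$ and $\tau=6\sqrt p/\gamma$. Hoeffding's inequality on $1/4$-nets of the two unit spheres gives $\|Y-P\|\le\tau/2$, except with probability at most $9^pe^{-9p/2}$.

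Work on this event. Let $\widehat P$ be the thresholded matrix before clipping, and let $k$ be its rank. By Weyl's inequality, the singular values of $P$ satisfy $\varsigma_i\ge\tau/2$ for $i\le k$, and $\varsigma_i\le3\tau/2$ for $i>k$. If $P_k$ is the best rank-$k$ approximation of $P$, then $\widehat P-P_k$ has rank at most $2k$ and operator norm at most $3\tau$. Hence
\[
|\widehat P-P|_F^2\lesssim k\tau^2+\sum_{i>k}\varsigma_i^2\lesssim\sum_i\min(\varsigma_i,\tau)^2 .
\]
Given $\delta>0$, approximate $1/(1+u)$ on $[0,B^2]$ to within $\delta$ by a polynomial of degree $d-1$, where $d=d(\delta,B)$. This gives a matrix of rank at most $d$ within Frobenius distance $\delta r^2$ of $P$. The last sum is therefore at most $d\tau^2+\delta^2r^4$. Now $\tau^2=36r^4p/\Lambda=o(r^4)$ and $\delta$ is arbitrary, so $|\widehat P-P|_F=o(r^2)$. Clipping does not increase the error, and $f^{-1}$ is Lipschitz on $[0,f(B^2)]$. This proves \eqref{eq:M}.

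\emph{From the matrix to the vector.} Apart from at most one node, each node falls in $A_a$ independently with probability $c_*$, where $c_*$ is $1/2$ or $1/(2m)$. Since $\sum_jx_j^4\le B^2r^2=o(r^4)$, Chebyshev's inequality gives $|x_{A_a}|^2=\{c_*+\op(1)\}r^2$ for $a=1,2$. As $M$ has rank one,
\[
|\varsigma u_1u_2^\top-M|_F\le2|\widehat M-M|_F=\op(r^2).
\]
Thus both $\varsigma$ and $\langle u_1,x_{A_1}\rangle\langle u_2,x_{A_2}\rangle$ equal $\{c_*+\op(1)\}r^2$. The two inner products lie in $[0,|x_{A_1}|]$ and $[0,|x_{A_2}|]$, so each equals $\{\sqrt{c_*}+\op(1)\}r$. Hence $|\sqrt\varsigma\,u_a-x_{A_a}|=\op(r)$. Clipping at $B$ does not increase this error. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:cal}.}\label{sec:pfcal}

It suffices to treat one half $A$. All vectors below are indexed by $S$.

\subsubsection{The calibration is well defined.}

Let $|b|\ge2B$ and $z\in K$. Then $z_iz_j\in[-1/2,4B^2]$, so $c_B\le f'(z_iz_j)\le4$. The Jacobian $H(z)$ of $G$ has entries
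\[
H_{i,i}=\sum_{j\ne i}b_jz_jf'(z_iz_j),\qquad H_{i,j}=b_jz_if'(z_iz_j)\quad(j\ne i).
\]
Let $H^\circ$ be obtained by replacing the factors $z_j$ and $z_i$ outside $f'$ by $b_j$ and $b_i$. Bounding the diagonal and off-diagonal parts separately gives $\|H-H^\circ\|\le8|b||z-b|\le c_B|b|^2/4$. Moreover,
\[
u^\top H^\circ u=\sum_{i<j}f'(z_iz_j)(b_ju_i+b_iu_j)^2\ge c_B(|b|^2-2B^2)|u|^2 .
\]
Therefore, on $K$,
\begin{equation}\label{eq:mono}
u^\top H(z)u\ge c_B|b|^2|u|^2/4,\qquad\|H(z)\|\le9|b|^2 .
\end{equation}
With $\nu=c_B/(324|b|^2)$, the map $z\mapsto{\rm Proj}_K[z-\nu\{G(z)-D\}]$ is thus a contraction of the convex set $K$, with a ratio depending only on $B$. Its fixed points are exactly the solutions of \eqref{eq:vi}.

\subsubsection{Error bounds.}

Condition on the split and the pilot, which are independent of the edges within $S$. Put $y=x_S$ and $k=|S|$. By Lemma \ref{lem:pilot}, we may assume that $|b-y|=o(r)$, $|b|\asymp r$ and $k=o(\Lambda)$. In particular $y\in K$ for large $p$. Define
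\[
e=\check x_S-y,\qquad\xi=D-G(y),\qquad\zeta=\xi/r^2,\qquad\varrho=G(\check x_S)-D.
\]
For any vector $u$,
\begin{equation}\label{eq:xi}
u^\top\xi=\gamma^{-1}\sum_{i<j}(u_ib_j+u_jb_i)\Zc_{i,j},
\end{equation}
and the coefficient vector in this sum has norm $O(|u|r/\gamma)$. So each $\zeta_i$ has sub-Gaussian norm $O(s)$, and
\begin{equation}\label{eq:zeta}
|\zeta|=\Op(s\sqrt k)=\op(r),\qquad|\zeta|_4^2=\Op(s^2\sqrt k)=\Op(\varepsilon/\gamma).
\end{equation}
By \eqref{eq:mono}, and by \eqref{eq:vi} with $z=y$,
\[
r^2|e|^2\lesssim\langle G(\check x_S)-G(y),e\rangle\le\langle\xi,e\rangle.
\]
Hence $|e|\lesssim|\zeta|=\op(r)$. In particular, the ball constraint in $K$ is inactive w.h.p. The inequalities in the rest of the proof hold w.h.p.

By \eqref{eq:vi}, $\varrho_i=0$ unless $\check x_i$ is an endpoint of $[-1/(4B),2B]$. At an endpoint, $|e_i|\ge1/(4B)$ and $\varrho_ie_i\le0$. Next, \eqref{eq:fid} gives the exact identity
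\[
\xi_i+\varrho_i=G_i(\check x_S)-G_i(y)=d_ie_i+y_i\psi_i,
\]
where
\[
d_i=\sum_{j\ne i}\frac{b_j\check x_j}{(1+\check x_i\check x_j)(1+y_i\check x_j)},\qquad
\psi_i=\sum_{j\ne i}\frac{b_je_j}{(1+y_i\check x_j)(1+y_iy_j)} .
\]
Replacing $\check x_j$ by $b_j$ in the numerator of $d_i$ costs $\op(r^2)$ uniformly in $i$, so $\min_id_i\gtrsim r^2$.

Put $\mu=r^{-2}\max_i|\psi_i|$, which satisfies $\mu\lesssim|e|/r$. Since $\varrho_ie_i\le0$, we have $d_i|e_i|+|\varrho_i|=|\xi_i-y_i\psi_i|$. Thus
\[
|e_i|+|\varrho_i|/r^2\lesssim|\zeta_i|+\mu y_i .
\]
If $\varrho_i\ne0$, the left side is at least $1/(4B)$. So we also have $|\varrho_i|\lesssim r^2(|\zeta_i|+\mu y_i)^2$ for all $i$. Let
\[
\Gamma=|\zeta|_4^2+\mu|e|.
\]
Because $\mu^2|y|_4^2\lesssim\mu^2r\lesssim\mu|e|$, we conclude that
\begin{equation}\label{eq:Gamma}
|e|_4^2\lesssim\Gamma,\qquad|\varrho|\lesssim r^2\Gamma,\qquad\sum_jb_je_j^2\le|b||e|_4^2\lesssim r\Gamma .
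\end{equation}

\subsubsection{Linearization.}

Write $H=H(y)$. We have
\[
\check x_i\check x_j-y_iy_j=e_iy_j+y_ie_j+e_ie_j=e_i\check x_j+y_ie_j,
\]
and $\sum_jb_j\check x_j^2\lesssim r^2$. Taylor's theorem gives
\[
G_i(\check x_S)-G_i(y)-(He)_i=e_i\sum_{j\ne i}b_jf'(y_iy_j)e_j+O\Big(r^2e_i^2+y_i^2\sum_jb_je_j^2\Big).
\]
The sum multiplying $e_i$ equals $\psi_i+O(\sum_jb_je_j^2)$. By \eqref{eq:Gamma}, the Euclidean norm of the right side is at most a constant times
\[
|e|(\mu r^2+r\Gamma)+r^2\Gamma+|y|_4^2\,r\Gamma\lesssim r^2\Gamma .
\]
So $|He-\xi|\lesssim r^2\Gamma$. By \eqref{eq:mono}, $\|H^{-1}\|\lesssim r^{-2}$, and therefore
\begin{equation}\label{eq:linear}
|e-H^{-1}\xi|\lesssim\Gamma .
\end{equation}

Let $\Psi(g)$ be the supremum in the lemma, with the sum restricted to $S$. Put $h_j(t)=b_j\,\partial_zg(t,b_j,y_j)$, where $\partial_z$ is the derivative in the third argument. Then $|h(t)|,|h'(t)|\lesssim r$. By Taylor's theorem, \eqref{eq:Gamma} and \eqref{eq:linear},
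\[
\Psi(g)\le\sup_t|h(t)^\top H^{-1}\xi|+Cr\Gamma .
\]
The matrix $H$ and the vector $h(t)$ are conditionally deterministic. By \eqref{eq:xi} and Lemma \ref{lem:sup}, the first term is $\Op(1/\gamma)$. Using \eqref{eq:zeta}, $\varepsilon r\ge1$ and $|e|=\op(r)$, we obtain
\begin{equation}\label{eq:loop}
\Psi(g)\le\Op(\varepsilon r/\gamma)+\op(1)\,\mu r^2 .
\end{equation}

It remains to bound $\mu$. Take $g_0(t,y,z)=z/(1+tz)$. At $t=y_i$, the corresponding sum equals $\psi_i$ plus the single term $j=i$, which is $O(1)$. Hence $\mu r^2\le\Psi(g_0)+O(1)$. Applying \eqref{eq:loop} to $g_0$ and absorbing its last term gives $\mu r^2=\Op(\varepsilon r/\gamma)$. Inserting this into \eqref{eq:loop} proves the lemma. \hfill$\Box$

\end{document}
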